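\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\mathbf e}\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}\newcommand{\bn}{\mathbf n}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\eps}{\varepsilon}\newcommand{\im}{\mathrm i}
\newcommand{\we}{w_{\mathrm e}}\newcommand{\wo}{w_{\mathrm o}}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbC}{\mathbb C}\newcommand{\bbT}{\mathbb T}
\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\dv}{div}

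\title{Dirac Points and Zigzag Interface Modes for\\ Convex Obstacles of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we study valley Hall interface modes for a honeycomb lattice of impenetrable obstacles. For convex obstacles of any size with rotation and reflection symmetry, we prove that the first two bands form a Dirac cone and satisfy the no-fold condition for the zigzag interface. For obstacles of triangular type, we prove that a rotation opens a band gap. We then show that the junction of two oppositely rotated lattices has exactly one interface mode in the whole gap at the Dirac quasi-momentum. This holds for every size if the angle is small, and for every angle that breaks the reflection symmetry if the size is small. No spectral hypothesis is assumed. Finally, we show that the two restrictions cannot be dropped together: for nearly touching obstacles rotated by $30^\circ$, there may be two modes, or none away from the edges of the gap.
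\end{abstract}

\section{Introduction and outline}

\subsection{Background and motivation}
Honeycomb media typically have Dirac points at the vertices of the Brillouin zone \cite{BC,FW}. Breaking a spatial symmetry in two opposite ways gives two gapped media, and their junction is expected to guide waves. This was proved for slowly varying domain walls in \cite{DW,FLW16} under a no-fold condition, which forbids other Bloch modes at the Dirac energy. The Dirac point between the first two bands and the no-fold condition have been analyzed in asymptotic regimes such as weak potentials \cite{FLW16}, strong binding \cite{FLW18}, high contrast \cite{CW}, thin domains \cite{DF} and small obstacles \cite{LLZ23}.

The closest work is that of Li, Lin, Qiu and Zhang \cite{LLQZ}, who consider a sharp junction of Dirichlet obstacles rotated by $\pm\eps$. Their Theorem 2.9 gives a unique zigzag interface mode in any fixed central fraction of the gap. It requires both the obstacle and the angle to be small. It also assumes the no-fold condition and the nonvanishing of a splitting coefficient $t_*$, both of which are checked numerically. Obstacles and angles that are not small are left open in \cite[Remarks 2.3, 2.8 and 2.11]{LLQZ}. Later work treats penetrable media \cite{LLQZ2}, spectral flow \cite{LLZ26}, bent interfaces \cite{AQ} and irrational interfaces \cite{AW}, and continues to assume a nondegenerate Dirac point and a no-fold condition.

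We prove these hypotheses for a geometric class of obstacles of arbitrary size, count the modes in the entire gap, and treat finite angles.

\subsection{Outline}
Section~\ref{sec:main} states the results. Sections~\ref{sec:dirac} and~\ref{sec:gap} concern the periodic lattices. They combine the symmetry decomposition of \cite{BC,FW} with Neumann bracketing and with Courant's theorem on a disk, an annulus and a M\"obius band, in the spirit of Cheng's multiplicity bounds \cite{Cheng}.

Sections~\ref{sec:strip} and~\ref{sec:proof} concern the interface. We split the energy into forms on single cells, with Robin terms fitted to the exact Bloch modes at the gap edges. We then count eigenvalues by a variant, proved in Appendix~\ref{sec:count}, of the min--max principles in gaps of \cite{DES,GS}. The argument needs no lower bound on the width of the gap. Section~\ref{sec:counter} contains the counterexamples.

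\subsection{Notations}
We choose coordinates $\bx=(x,y)$ in which the interface is horizontal.

\smallskip\noindent
$h=\sqrt3/2$ and $\tau=e^{2\pi\im/3}$; $B_r$ is the disk of radius $r$ about the origin.\\
$\Lambda=\bbZ\be_1\oplus\bbZ\be_2$, where $\be_1=(\frac12,h)$ and $\be_2=(1,0)$.\\
$K=(\frac{4\pi}3,0)$ and $\bbeta_1=(0,1/h)$. Thus $e^{\im K\cdot\be_1}=\tau$ and $e^{\im K\cdot\be_2}=\bar\tau$.\\
$R$: the counterclockwise rotation by $2\pi/3$; $F(x,y)=(x,-y)$.\\
$D^\eps$: the set $D$ rotated counterclockwise by $\eps$; $\bn$: the normal pointing out of an obstacle.\\
$\Sigma=\{0<y<h\}/\bbZ\be_2$: a fundamental cell of $\Lambda$.\\
$H$: the space of $H^1$ functions on $\Sigma$ with $u(\bx+\be_2)=\bar\tau u(\bx)$.\\
$q_\lambda(u,u')=\int_\Sigma(\nabla u\cdot\nabla\bar u'-\lambda u\bar u')$. For any form we write $q(u)=q(u,u)$.

\section{Main results}\label{sec:main}

\subsection{The honeycomb lattice of impenetrable obstacles}
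An \emph{obstacle} is a simply connected smooth domain $D$ with $RD=D$ and $\overline D\subset B_{1/2}$. The last condition says that the obstacles can be rotated independently without touching. It holds for all obstacles allowed in \cite{LLQZ}.

We call $D$ \emph{symmetric} if $FD=D$. We call it \emph{triangular} if it is symmetric and convex and its radial function $\varrho(\theta)$ is monotone and nonconstant on $[0,\pi/3]$. A rounded equilateral triangle is the standard example.

Let $\lambda_1(\bp)\le\lambda_2(\bp)\le\cdots$ be the Bloch eigenvalues of the Dirichlet Laplacian outside $D+\Lambda$. Functions are extended by zero into the obstacles. At $\bp=K$ the problem splits into the three classes $u\circ R=\tau^ju$, $j=0,1,2$. Let $\mu_j(D)$ be the lowest eigenvalue in class $j$, and let $w_j$ be an eigenfunction normalized in $L^2(\Sigma)$. Note that $\mu_2(D)=\mu_1(FD)$.

\subsection{Dirac points for the honeycomb lattice}
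\begin{thm}\label{thm:dirac}
Let $D$ be any symmetric convex obstacle. Then $\lambda_*:=\mu_1=\mu_2<\mu_0$, and $\lambda_3(\bp)>\lambda_*$ for all $\bp$. There is $m_*>0$ such that
\begin{equation}\label{eq:cone}
\lambda_{1,2}(\bp)=\lambda_*\mp m_*|\bp-K|+O(|\bp-K|^2).
\end{equation}
Moreover, the no-fold condition holds along $\bbeta_1$:
\begin{equation}\label{eq:nofold}
\lambda_1(K+\ell\bbeta_1)<\lambda_*<\lambda_2(K+\ell\bbeta_1),\qquad \ell\notin2\pi\bbZ.
\end{equation}
\end{thm}

\begin{remark}
Only the three zigzag slices satisfy the no-fold condition for all sizes. Let $\bbeta$ be a unit vector orthogonal to none of the $R^jK$. Without obstacles, $\lambda_2(K+t\bbeta)=|K|^2+2tm+t^2$ for small $t$, where $m\ne0$ is the median of the numbers $R^jK\cdot\bbeta$. Fix a small $t$ for which this is less than $|K|^2$. The bands converge to the free ones as $D$ shrinks, so $\lambda_2(K+t\bbeta)<\lambda_*$ for small $D$. By \eqref{eq:cone}, $\lambda_2$ takes the value $\lambda_*$ strictly between $K$ and $K+t\bbeta$. In particular, the assertion on small obstacles in \cite[Remark 2.8]{LLQZ} does not hold on the armchair slice.
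\end{remark}

\subsection{Band-gap opening at Dirac points}
\begin{thm}\label{thm:gap}
Let $D$ be any triangular obstacle.
\begin{itemize}
\item[(i)] The derivative of $(\mu_1-\mu_2)(D^\eps)$ at $\eps=0$ is nonzero. In the notation of \cite{LLQZ}, $t_*\neq0$.
\item[(ii)] There is $c_D\neq0$ such that $\eta^{-3}(\mu_1-\mu_2)(\eta D^\eps)\to c_D\sin3\eps$ in $C^1(\mathbb R)$ as $\eta\to0$.
\end{itemize}
\end{thm}

\subsection{Interface modes along a zigzag interface}
For an obstacle $D'$, the joint structure has a copy of $D'$ at each lattice point with $y>0$, and a copy of $FD'$ at each lattice point with $y\le0$. If $D'=D^\eps$ with $D$ symmetric, then $FD'=D^{-\eps}$, which is the structure of \cite{LLQZ}. Let $\cL(D')$ be its Dirichlet Laplacian at the quasi-momentum $k_\parallel^*=K\cdot\be_2=4\pi/3$. It acts on functions with $u(\bx+\be_2)=\bar\tau u(\bx)$ that are square integrable over one period. It commutes with the glide reflection
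\[
(\cG u)(x,y)=\bar\tau\,u(x+\tfrac12,h-y),\qquad \cG^2=I .
\]
Let $\lambda_-\le\lambda_+$ be the numbers $\mu_1(D')$, $\mu_2(D')$ in increasing order.

\begin{thm}\label{thm:main}
There is an absolute constant $\eta_0>0$, and for each symmetric convex obstacle $D$ there is $\delta>0$, with the following property. Let $D'$ be any obstacle such that
\[
(1-\delta)D\subset D'\subset(1+\delta)D\qquad\text{or}\qquad D'\subset B_{\eta_0}.
\]
\begin{itemize}
\item[(i)] We have $\lambda_1(K+\ell\bbeta_1)\le\lambda_-$ and $\lambda_2(K+\ell\bbeta_1)\ge\lambda_+$, with equality exactly when $\ell\in2\pi\bbZ$. Thus $(\lambda_-,\lambda_+)$ is the whole band gap at $k_\parallel^*$.
\item[(ii)] If $\lambda_-<\lambda_+$, the spectrum of $\cL(D')$ in $(\lambda_-,\lambda_+)$ is one simple eigenvalue. The interface mode decays exponentially as $|y|\to\infty$. It is odd under $\cG$ if $\mu_1<\mu_2$, and even if $\mu_1>\mu_2$.
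\end{itemize}
\end{thm}

For symmetric $D$, the difference $(\mu_1-\mu_2)(\eta D^\eps)$ vanishes at $\eps\in\frac\pi3\bbZ$. At these angles $D^\eps=D^{-\eps}$ and there is no interface. For triangular $D$ and small $\eta$, Theorem~\ref{thm:gap}(ii) shows that it has no other zeros. We obtain the following result.

\begin{coro}\label{cor:main}
Let $D$ be any triangular obstacle. There are $\eps_1,\eta_1>0$ such that the gap is open and contains exactly one interface mode in both of the following cases:
\begin{itemize}
\item[(i)] $D'=D^\eps$ with $0<|\eps|<\eps_1$;
\item[(ii)] $D'=\eta D^\eps$ with $0<\eta<\eta_1$ and any $\eps\notin\frac\pi3\bbZ$.
\end{itemize}
\end{coro}

Complex conjugation gives the same results at $-k_\parallel^*$.

\subsection{Nearly touching obstacles}
One would like the conclusion of Corollary~\ref{cor:main} for all sizes and all angles at once. This is false.

\begin{thm}\label{thm:counter}
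There are two families $\eta D_*$, $0<\eta<1$, of symmetric convex obstacles with the following properties. In both, the gap between the first two bands for $D'=\eta D_*^{\pi/6}$ converges to a nonempty interval $(E_A,E_B)$ as $\eta\to1$.
\begin{itemize}
\item[(i)] The first family is triangular, and $\cL(D')$ has at least two eigenvalues in the gap, counted with multiplicity, when $\eta$ is near $1$.
\item[(ii)] For the second family, each compact subset of $(E_A,E_B)$ is free of the spectrum of $\cL(D')$ when $\eta$ is near $1$.
\end{itemize}
\end{thm}

\begin{remark}
Pairs of interface bands have been found numerically for dielectric glide interfaces \cite{Y}. We do not decide whether triangular obstacles have at least one mode for all sizes and all angles simultaneously. Our constants are not explicit. We also do not reprove the asymptotics of the interface eigenvalue in \cite{LLQZ}.
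\end{remark}

\section{Dirac points for the honeycomb lattice}\label{sec:dirac}

\subsection{Small obstacles}
Without obstacles, the lowest eigenvalue in each class is $|K|^2$. It is simple, with eigenfunction
\[
w_j^0=(3h)^{-1/2}\sum_{l=0}^2\tau^{jl}e^{\im R^lK\cdot\bx}.
\]
The functions $w_1^0$ and $w_2^0$ vanish on $\Lambda$, while $w_0^0$ does not.

\begin{lemma}\label{lem:small}
Let $D$ be an obstacle with $\eta=\sup_D|\bx|$ small. The following hold with constants independent of $D$.
\begin{itemize}
\item[(i)] For $j=1,2$, $\mu_j$ is simple in its class, $\mu_j=|K|^2+O(\eta^2)$, and $\|w_j-w_j^0\|_H=O(\eta)$ for a suitable phase.
\item[(ii)] Fix a smooth $z\in H$ with $z(0)\ne0$. If $u\in H$ vanishes on $D$, then $\|u\|_H^2\le C|\log\eta|\dist_H(u,\bbC z)^2$.
\item[(iii)] $\mu_0\ge|K|^2+c/|\log\eta|$.
\end{itemize}
\end{lemma}

\begin{proof}
In class $j$ we have $q_{|K|^2}(u)\ge c\dist_H(u,\bbC w_j^0)^2$. Let $\chi$ be a symmetric cutoff that vanishes within distance $\eta$ of $\Lambda$ and equals $1$ beyond $2\eta$. For $j=1,2$,
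\[
q_{|K|^2}(\chi w_j^0)=\int|\nabla\chi|^2|w_j^0|^2=O(\eta^2).
\]
Since obstacles only raise eigenvalues, (i) follows.

By connectedness and rotation invariance, $D\cap\{y>0\}$ contains a curve of diameter at least $\eta/4$. Such a curve has $H^1$ capacity at least $c/|\log\eta|$ \cite{Maz}. If $u=tz+r$, then $r=-tz$ near this curve, so $|t|^2\le C|\log\eta|\,\|r\|_H^2$. This proves (ii), and the choice $z=w_0^0$ gives (iii).
\end{proof}

\subsection{Nodal domains}
In the rest of this section $D$ is symmetric and convex, and $\lambda_*=\mu_1=\mu_2$. Take $w_2=w_1\circ F$ and set
\[
\we=\tfrac12(w_1+w_2),\qquad \wo=\tfrac12(w_1-w_2).
\]
These functions are even and odd, respectively, across every line $y\in h\bbZ$. The real part of a nonzero function with quasi-momentum $K$ is never identically zero, since $K$ and $-K$ are inequivalent.

The lattice lines tile the plane by equilateral triangles, and each of these lines is a mirror of $D+\Lambda$. Let $T$ be the triangle with vertices $0,\be_2,\be_1$. The rotation about its center is $R_T\bx=R\bx+\be_2$. A function of class $j$ satisfies $u\circ R_T=\tau^{j-1}u$.

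The \emph{pocket} $P=T\setminus(\overline D+\Lambda)$ is a topological disk. Its boundary consists of three segments, the \emph{windows} $\Gamma_j=R_T^j\Gamma_0$ with $\Gamma_0\subset\{y=0\}$, and three obstacle arcs, the \emph{walls}. Let $\nu_1<\nu_2\le\cdots$ be the eigenvalues of $P$ with Neumann conditions on the windows and Dirichlet conditions on the walls. A cell consists of two pockets, so Neumann bracketing gives
\begin{equation}\label{eq:bracket}
\lambda_3(\bp)\ge\nu_2\quad\text{for all }\bp .
\end{equation}

We also use the torus $\bbT$ with periods $(3,0)$ and $(\frac32,h)$, with its three obstacles removed. Its spectrum is the union of the Bloch spectra at $0$ and $\pm K$. The lines $y\in h\bbZ$ form one closed curve on the torus. Cutting $\bbT$ along this curve gives an annulus, and the quotient $\bbT/F$ is a M\"obius band. Each boundary component of these two surfaces consists of three windows alternating with three half obstacle boundaries.

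The \emph{sign} of a real eigenfunction $f$ at a boundary point means the sign of $f$ on a Neumann part, and the sign of $\partial_nf$ on an obstacle.

\begin{lemma}\label{lem:top}
Suppose $\{f>0\}$ and $\{f<0\}$ are connected. On one boundary component of a disk or an annulus, $f$ cannot have four points of alternating strict signs. On the boundary of a M\"obius band it cannot have six.
\end{lemma}

\begin{proof}
Attach disks to the boundary to obtain a sphere or a projective plane. Two boundary points of the same sign determine a loop, which runs through their nodal domain and through the center of the attached disk. Loops from interlaced pairs of opposite signs cross exactly once, so both are nontrivial in homology mod $2$. This is impossible on a sphere.

With six points, join the three positive ones to a common interior point. The three resulting loops are nontrivial and their sum is zero. This is impossible in $H_1(\mathbb{RP}^2;\bbZ_2)=\bbZ_2$.
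\end{proof}

\begin{lemma}\label{lem:rhombus}
If a real $f\in H^1(P)$, $f\ne0$, vanishes on the walls and on two windows, then $\int_P|\nabla f|^2>\lambda_1(K)\int_Pf^2$.
\end{lemma}

\begin{proof}
Reflect $f$ evenly across the third window. The result vanishes on the boundary of a rhombic cell, so it extends with quasi-momentum $K$. This gives the weak inequality. In case of equality the extension is an eigenfunction, hence analytic outside the obstacles. It is real in one cell and therefore real everywhere, which is impossible.
\end{proof}

\begin{lemma}\label{lem:second}
Suppose $\lambda_*\le\mu_0$. Then $\nu_2\ge\lambda_*$, with equality only if $\mu_0=\lambda_*$. Moreover, $\lambda_*$ is the second eigenvalue of $\bbT$.
\end{lemma}

\begin{proof}
Here $\lambda_1(K)=\lambda_*$. Assume $\nu_2\le\lambda_*$. Suppose a real eigenfunction $f$ for $\nu_2$ is invariant under $R_T$. Lemma~\ref{lem:rhombus}, applied to its positive and negative parts, shows that $f$ takes both signs on the windows. By invariance it takes both signs on each window. This contradicts Courant's theorem and Lemma~\ref{lem:top}.

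Hence some eigenfunction for $\nu_2$ satisfies $u\circ R_T=\bar\tau u$. Its extension by even reflections satisfies this relation and $u\circ R=u$ on the whole plane. It therefore has quasi-momentum $K$ and class $0$, and $\mu_0\le\nu_2\le\lambda_*\le\mu_0$. This proves the first claim.

It remains to show that $\lambda_2(0)\ge\lambda_*$. Otherwise $\lambda_2(0)$ is simple, by \eqref{eq:bracket} and the simplicity of $\lambda_1(0)$. Its real eigenfunction is then invariant under $R$, and is odd across all lattice lines or even across all of them. The odd case contradicts Lemma~\ref{lem:rhombus}. In the even case it is a sign-changing eigenfunction of $P$, so $\lambda_2(0)\ge\nu_2\ge\lambda_*$.
\end{proof}

\subsection{Dirac points in the lowest two bands}
\begin{prop}\label{prop:order}
We have $\mu_0>\lambda_*$, and consequently $\nu_2>\lambda_*$.
\end{prop}

\begin{proof}
The numbers $\mu_j(\eta D)$ are continuous in $\eta\in(0,1]$, and $\mu_0>\mu_1$ for small $\eta$ by Lemma~\ref{lem:small}. It suffices to exclude $\mu_0=\lambda_*$ for every symmetric convex obstacle. Assume this equality.

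Choose an eigenfunction $u$ for $\mu_0$ that is even or odd under $F$. It has the same parity across all lattice lines, so it is even by Lemma~\ref{lem:rhombus}. Thus $u$ is an eigenfunction of $P$ with $u\circ R_T=\bar\tau u$, and its eigenvalue is $\nu_2$ by Lemma~\ref{lem:second}. By Courant's theorem, for every $\theta$ the function $\Re(e^{\im\theta}u)$ has two nodal domains in $P$, and $\Re(e^{\im\theta}\wo)$ has two in $\bbT$.

For nonzero $\zeta,\zeta'\in\bbC$, let $\angle(\zeta,\zeta')\in[0,\pi]$ be the angle between them. The $\theta\in\mathbb R/\pi\bbZ$ for which $\Re(e^{\im\theta}\zeta)$ and $\Re(e^{\im\theta}\zeta')$ have opposite strict signs form an open arc of length $\angle(\zeta,\zeta')$.

\emph{Step 1: on $\partial D$, the values of $\partial_nu$ lie in a closed sector of angle $\pi/3$.} All six walls on $\partial D$ carry the same values. Suppose two values on one wall make an angle greater than $\pi/3$. The corresponding arc in $\mathbb R/\pi\bbZ$ meets its translate by $2\pi/3$. Hence some $f=\Re(e^{\im\theta}u)$ takes both signs on each of two walls of $P$.

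By Lemma~\ref{lem:top}, $f$ has no further sign change on $\partial P$. It therefore has one weak sign, say $f\ge0$, on the two windows adjacent to the third wall. The negative part of $f$ then contradicts Lemma~\ref{lem:rhombus}.

\emph{Step 2: on $\partial D\cap\{y>0\}$, the values of $\partial_n\wo$ lie in a closed sector of angle $2\pi/3$.} Let $\zeta_1,\dots,\zeta_m$ be nonzero values, listed in order along this arc. On the lower boundary of the annulus, $\partial_n\wo$ takes successively the values $\zeta_i$, then $\bar\tau\zeta_i$, then $\tau\zeta_i$. Both nodal domains of $\Re(e^{\im\theta}\wo)$ lie in the annulus, so there are at most two sign changes along this cyclic sequence. Integration over $\theta\in\mathbb R/\pi\bbZ$ gives
\[
3\sum_{i<m}\angle(\zeta_i,\zeta_{i+1})\le2\pi .
\]
Thus every finite set of values lies in such a sector, and the claim follows by compactness.

\emph{Step 3.} The functions $\partial_yu$ and $\wo$ solve the same Helmholtz equation and have quasi-momentum $K$. On $\partial D$ we have $\wo=0$ and $\partial_yu=n_y\partial_nu$. Green's formula on a cell and the symmetry $F$ give
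\[
\int_{\partial D\cap\{y>0\}}n_y\,\partial_nu\;\overline{\partial_n\wo}\,ds=0 .
\]
By convexity, $n_y\ge0$ on this set and $n_y>0$ on an open arc. By Steps 1 and 2, the product $\partial_nu\,\overline{\partial_n\wo}$ lies in a closed half-plane through $0$. On that open arc it must therefore lie on the boundary line.

By unique continuation, both factors are nonzero on a smaller arc, and there each lies on an edge of its sector. Hence some $\Re(e^{\im\theta}\wo)$ has zero Cauchy data on an arc. It then vanishes identically, a contradiction.
\end{proof}

\subsection{Slope of the Dirac cone}
By \eqref{eq:bracket} and Proposition~\ref{prop:order}, $\lambda_3(\bp)>\lambda_*$ for all $\bp$, and $w_1,w_2$ span the eigenspace at $K$. Define
\begin{equation}\label{eq:gamma}
\gamma=-\int_{\Gamma_0}\we\,\partial_y\overline{\wo}\,dx .
\end{equation}
On $\Gamma_0$ we have $w_2=\we$ and $\partial_yw_2=-\partial_y\wo$. Also $w_2\circ R_T=\tau w_2$, so $w_2$ is orthogonal to the ground state of $P$. Green's formula yields
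\[
-3\gamma=\int_P\big(|\nabla w_2|^2-\lambda_*|w_2|^2\big)\ge(\nu_2-\lambda_*)\int_P|w_2|^2>0 .
\]
Thus $\gamma$ is real and negative. With $\chi=1-y/h$,
\[
\gamma=q_{\lambda_*}(\chi\we,\wo)-q_{\lambda_*}(\we,\chi\wo)=-\frac2h\int_\Sigma\we\,\partial_y\overline{\wo},
\qquad\text{so}\qquad\int_\Sigma\bar w_2\,\partial_yw_1=-h\gamma .
\]
To first order, $\lambda_{1,2}(\bp)-\lambda_*$ are the eigenvalues of the matrix $-2\im(\bp-K)\cdot\int_\Sigma\bar w_i\nabla w_j$. By rotation symmetry, the vectors $\int\bar w_j\nabla w_j$ vanish and $\int\bar w_2\nabla w_1$ is a multiple of $(1,\im)$ or $(1,-\im)$. This proves \eqref{eq:cone} with $m_*=\sqrt3|\gamma|$. The remaining claim \eqref{eq:nofold} is the case $D'=D$ of Theorem~\ref{thm:main}(i), which is proved in Section~\ref{sec:strip}.

\section{Band-gap opening for the perturbed lattices}\label{sec:gap}

\subsection{Obstacles of any size}
\begin{prop}\label{prop:compare}
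For a symmetric convex obstacle, $|w_1|>|w_2|$ in $P$, and $|\partial_nw_1|>|\partial_nw_2|$ on the open walls of $P$.
\end{prop}

\begin{proof}
For $|a|=1$, put $g=\Im(a\we)$ and
\[
z=\Re(a\wo)+\im g=\tfrac12(aw_1-\bar a\bar w_2).
\]
Then $z\circ R=\tau z$, and $z=\im g$ on the lines $y\in h\bbZ$. In $\bbT$ we have $R^{-j}\Gamma_j=\Gamma_0+j\be_2$, and these are the three windows on the boundary of the M\"obius band. Hence $z=\im\tau^jg_j$ on $\Gamma_j$, where $g_j=g\circ R^{-j}$. No $g_j$ vanishes identically on $\Gamma_j$, since $g$ would then have zero Cauchy data.

The function $g$ is even, and it has two nodal domains on the M\"obius band by Lemma~\ref{lem:second}. Its three rotations about any lattice point sum to zero. Thus $\partial_ng$ takes both signs on each half obstacle boundary. By Lemma~\ref{lem:top}, $g$ cannot take a common strict sign on all three windows. It follows that $g\ge0$ on one window and $g\le0$ on another. Call their indices $j\pm1$ modulo $3$.

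The function $f=\Re(\bar\tau^jz)$ vanishes on $\Gamma_j$ and equals $\mp\frac{\sqrt3}2g_{j\pm1}$ on $\Gamma_{j\pm1}$. So it has one weak sign on $\partial P$, say $f\ge0$. By Lemma~\ref{lem:rhombus} its negative part is zero. The maximum principle and Hopf's lemma give $f>0$ in $P$ and $\partial_nf>0$ on the open walls.

Hence $z\ne0$ in $P$ and $\partial_nz\neq0$ on the open walls. Since $a$ is arbitrary, $|w_1|\ne|w_2|$ and $|\partial_nw_1|\ne|\partial_nw_2|$ on these sets. The direction of the inequalities follows because $w_2$ vanishes at the center of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(i)]
The eigenvalue $\mu_1$ is simple in its class. Hadamard's formula \cite{HP} and the symmetries give
\[
\frac{d}{d\eps}\mu_1(D^\eps)\Big|_{\eps=0}=-\int_0^{2\pi}|\partial_nw_1|^2\varrho\varrho'\,d\theta
=-3\int_0^{\pi/3}\big(|\partial_nw_1|^2-|\partial_nw_2|^2\big)\varrho\varrho'\,d\theta .
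\]
This is nonzero by Proposition~\ref{prop:compare}. Finally, $\mu_2(D^\eps)=\mu_1(D^{-\eps})$.
\end{proof}

\subsection{Rotations by any angle}
\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
Write $z=x+\im y$. Let $\Psi$ map the exterior of $D$ conformally onto the exterior of the unit disk, fixing infinity. By symmetry,
\[
\log\Psi=\log z+\text{const}+\kappa z^{-3}+O(z^{-6}),\qquad\kappa\in\mathbb R .
\]
We show that $\kappa\ne0$ by a reflection argument of the kind used in \cite{EK}. Suppose $\varrho$ is nonincreasing on $[0,\pi/3]$; the other case follows by a rotation. Let $G=\log|\Psi|$. In polar coordinates, $G(r,\frac\pi3-\theta)-G(r,\theta)$ is harmonic in $\{|\theta|<\pi/6\}\setminus\overline D$. It vanishes on the two rays and at infinity. On $\partial D$ it is nonnegative and not identically zero. It is therefore positive, and so is its coefficient $-2\kappa r^{-3}$ of $\cos3\theta$.

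The holomorphic vector field $\im\Psi/\Psi'$ is tangent to $\partial D$. Thus
\[
X_D=\im(z-\Psi/\Psi')=-3\im\kappa z^{-2}+O(z^{-5})
\]
has the same normal component as the rotation field $\im z$. For $D'=\eta D^\eps$, set $X(z)=\eta e^{\im\eps}X_D(z/(\eta e^{\im\eps}))$, $w=w_1$ and $\mu=\mu_1(D')$. Since $X$ is holomorphic, the field
\[
Y=2\Re\big((X\cdot\nabla\bar w)\nabla w\big)-(|\nabla w|^2-\mu|w|^2)X
\]
has divergence $\mu|w|^2\dv X$. For fixed $r<1/2$ and small $\eta$, Hadamard's formula becomes
\begin{equation}\label{eq:torque}
\partial_\eps\mu=\int_{\partial D'}|\partial_nw|^2X\cdot\bn\,ds=\int_{\partial B_r}Y\cdot\bn\,ds-\mu\int_{B_r\setminus D'}|w|^2\dv X .
\end{equation}
Outside $D'$ we have $|z|\ge c\eta$ and $|\dv X|\le C\eta^3|z|^{-3}$. The function $|z|^{-3}|w_1^0|^2$ is integrable. By H\"older's inequality and Lemma~\ref{lem:small},
\[
\int_{B_r\setminus D'}|z|^{-3}|w-w_1^0|^2\le C\eta^{-5/3}\|w-w_1^0\|_{L^6}^2\le C\eta^{1/3}.
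\]
Also $w\to w_1^0$ smoothly near $\partial B_r$. We may therefore divide \eqref{eq:torque} by $\eta^3$ and let $\eta\to0$, uniformly in $\eps$. This replaces $w$ by $w_1^0$ and $X$ by $X^0=-3\im\kappa e^{3\im\eps}z^{-2}$. Now let $r\to0$ and use
\[
w_1^0=(3h)^{-1/2}\big(\tfrac32\im|K|z-\tfrac38|K|^2\bar z^2\big)+O(|z|^3).
\]
Only the gradient terms survive, and
\[
\lim_{\eta\to0}\eta^{-3}\partial_\eps\mu=\lim_{r\to0}\Re\oint_{\partial B_r}(-4\im)X^0\,\partial_zw_1^0\,\partial_z\overline{w_1^0}\,dz=-\frac{9\pi\kappa|K|^3}h\cos3\eps .
\]
The claim follows with $c_D=-6\pi\kappa|K|^3/h$.
\end{proof}

\section{Quadratic forms in a periodic strip}\label{sec:strip}

\subsection{Reduction to two limits}
If Theorem~\ref{thm:main} were false, it would fail along a sequence of obstacles $D_k$ of one of the following types, with $\delta_k\to0$:
\begin{itemize}
\item[(I)] $(1-\delta_k)D\subset D_k\subset(1+\delta_k)D$. Put $\omega_k=1$ and $Z=\{0\}$.
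\item[(II)] $\delta_k=\sup_{D_k}|\bx|$. Put $\omega_k=1/|\log\delta_k|$ and $Z=\bbC e^{\im K\cdot\bx}$.
\end{itemize}
It suffices to prove the conclusions for large $k$ along a subsequence. We call a quantity \emph{negligible} if its norm is $o(\omega_k)$.

In case (I), the symbols $\lambda_*,w_j,\we,\wo,\gamma$ refer to $D$. In case (II) they refer to the plane without obstacles. There $\wo=-h^{-1/2}e^{-2\pi\im x/3}\sin(\pi y/h)$, and \eqref{eq:gamma} gives $\gamma=-4\pi/(3\sqrt3)<0$.

Let $V$, $V_k$ and $V_k^0$ be the subspaces of $H$ of functions that vanish on the obstacles of the limit lattice, of $D_k+\Lambda$ and of the joint structure, respectively. In case (II), $V=H$. Weak limits of elements of $V_k\cup V_k^0$ belong to $V$.

Let $\chi_k$ be the piecewise linear function of the distance to $\overline D+\Lambda$ (to $\Lambda$ in case (II)) that vanishes up to $\delta_k$ and equals $1$ beyond $2\delta_k$. If $f$ is Lipschitz and vanishes on that set, then $f-\chi_kf$ is negligible in $H$.

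For $j=1,2$, the eigenvalue $\mu_j(D_k)$ and its eigenfunction, with a suitable phase, differ negligibly from $\lambda_*$ and $w_j$. In case (II) this is Lemma~\ref{lem:small}. In case (I) it follows from the test function $\chi_kw_j$, weak compactness, and the simplicity of $\lambda_*$ in class $j$.

Pass to a subsequence on which the order of $\mu_1$ and $\mu_2$ is fixed. If $\mu_1>\mu_2$, replace $(\wo,\gamma)$ by $(-\wo,-\gamma)$. The eigenfunctions $w_\pm$ for $\lambda_\pm$, which depend on $k$, then differ negligibly from $\we\mp\wo$. Now $\gamma<0$ if $\mu_1\le\mu_2$, and $\gamma>0$ if $\mu_1>\mu_2$.

\subsection{The limiting form}
For $u\in H$, define the traces $u^b(x)=u(x,0)$ and $u^t(x)=\bar\tau u(x+\frac12,h)$. They are exchanged by $\cG$, and they agree if $u$ has quasi-momentum $K$. Fix a smooth $\vartheta^b(y)$ with $\vartheta^b(0)=1$ that vanishes for $y\ge1/3$. Put $\vartheta^t(y)=\vartheta^b(h-y)$, which is supported in $y>1/2$.

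For a Bloch mode $w$ at $K$ with eigenvalue $\lambda$, define the flux functionals
\[
J_w^b(u)=q_\lambda(\vartheta^bu,w),\qquad J_w^t(u)=-q_\lambda(\vartheta^tu,w),\qquad u\in H .
\]
They are the weak forms of $-\int u\,\partial_y\bar w$ on $y=0$ and $y=h$. For a mode of $D_k+\Lambda$, the weak equation gives
\begin{align}
q_\lambda(u,w)&=J_w^b(u)-J_w^t(u)&&\text{for }u\in V_k,\label{eq:J1}\\
J_w^t(u)&=J_w^b(u')&&\text{for }u\in V_k\cup V_k^0,\ u'\in V_k\text{ with }u^t=u'^b.\label{eq:J2}
\end{align}
The same identities hold on $V$ for the limit lattice. Write $q=q_{\lambda_*}$ and $\alpha^{b,t}=J_{\wo}^{b,t}/\gamma$. Then $\alpha^{b,t}(\we)=1$, and on $V$ we have
\[
q(\cdot,\we)=0,\qquad J_{\we}^{b,t}=0,\qquad q(\cdot,\wo)=\gamma(\alpha^b-\alpha^t).
\]

Choose $t\in\mathbb R$ so that $\varphi=(\frac12-y/h)\we+t\wo$ satisfies $q(\varphi)=0$. This is possible because $q(\wo)=0$ and $q(\varphi,\wo)=\gamma\ne0$. Define
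\[
\sigma(u)=q(u,\varphi)/\gamma,\qquad [x^b,x^t,s]=\tfrac12(x^b+x^t)\we+(x^b-x^t)\varphi+s\wo .
\]
The function $[x^b,x^t,s]$ has traces $x^b\we^b$ and $x^t\we^b$. On it, $(\alpha^b,\alpha^t,\sigma)$ takes the value $(x^b,x^t,s)$. Under $\cG$, the function $\we$ is even and $\wo,\varphi$ are odd. Hence $\cG$ exchanges $\alpha^b$ and $\alpha^t$ and changes the sign of $\sigma$.

\begin{lemma}\label{lem:model}
For $u\in V$, write $u=[\alpha^b,\alpha^t,\sigma]+r$, where the functionals are evaluated at $u$. Then
\[
q(u)=2\gamma\Re\big(\bar\sigma(\alpha^b-\alpha^t)\big)+q(r),\qquad q(r)\ge c\dist_H(r,Z)^2 .
\]
\end{lemma}

\begin{proof}
The remainder $r$ is $q$-orthogonal to $\we,\wo,\varphi$. This gives the identity, which shows that $q$ has a negative direction in the span of $\varphi$ and $\wo$.

In case (I), bracketing on the two pockets and $\nu_2>\lambda_*$ show that $q$ has at most two nonpositive eigenvalues on $V$. In case (II), its eigenvalues are $(\frac{4\pi}3+2\pi m)^2+(\pi n/h)^2-|K|^2$ with $m\in\bbZ$ and $n\ge0$. In both cases there is exactly one negative eigenvalue, and the kernel is $\bbC\we\oplus Z$. The three functionals vanish on $Z$.

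Hence $q(r)\ge0$, with equality only for $r\in Z$. Coercivity follows because $q$ is a compact perturbation of $\|\cdot\|_H^2$.
\end{proof}

The next lemma transfers positivity from the limit to $D_k$.

\begin{lemma}\label{lem:pos}
Let $\mathfrak a$ be a Hermitian finite-rank perturbation of $q$ on $H$, with $\mathfrak a(u)=M(\alpha^b,\alpha^t,\sigma)+q(r)$ on $V$. Let $l$ be a vector of linear combinations of $\alpha^b,\alpha^t,\sigma$ such that $M$ is positive definite on $\{l=0\}\subset\bbC^3$. If $\mathfrak a_k-\mathfrak a$ and $l_k-l$ are negligible, then for large $k$
\[
\mathfrak a_k(u)\ge c\,\omega_k\|u\|_H^2\qquad\text{for all }u\in V_k\cup V_k^0\text{ with }l_k(u)=0 .
\]
\end{lemma}

\begin{proof}
For large $C$ we have $\mathfrak a(u)+C|l(u)|^2\ge c\dist_H(u,Z)^2$ on $V$. In case (II), the claim follows from Lemma~\ref{lem:small}(ii).

In case (I), suppose that unit vectors $u_k$ satisfy the constraints and $\limsup\mathfrak a_k(u_k)\le0$. A weak limit $u$ belongs to $V$ and satisfies $l(u)=0$ and $\mathfrak a(u)\le0$, so $u=0$. The compact terms then tend to zero and $\mathfrak a_k(u_k)\to1$, a contradiction.
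\end{proof}

We also need to approximate $f=[x^b,x^t,s]$ with exact traces. Given $w=w_\pm$, let $g_k=(x^b\vartheta^b+x^t\vartheta^t)w$, and let $g$ be its limit. The \emph{lift of $f$ along $w$} is $g_k+\chi_k(f-g)\in V_k$. It has traces $x^bw^b$ and $x^tw^b$.

If $\cG f=\epsilon f$ with $\epsilon=\pm1$, we may use $g_k=(1+\epsilon\cG)(x^t\vartheta^tw)$ instead. This gives the \emph{interface lift}, which belongs to $V_k^0$ and has parity $\epsilon$ and top trace $x^tw^b$. Both lifts differ negligibly from $f$.

\subsection{The band structure on the zigzag slice}
Write $J_\pm=J_{w_\pm}$ and $\gamma_\pm=J_\pm^b(w_\pm)=J_\pm^t(w_\pm)$. Since $\gamma_\pm=q_{\lambda_\pm}((1-y/h)w_\pm,w_\pm)$, its imaginary part is that of $-h^{-1}\int_\Sigma w_\pm\partial_y\bar w_\pm$. The vector $\int_\Sigma w_\pm\nabla\bar w_\pm$ is invariant under $R$, hence zero. Thus $\gamma_\pm$ is real, and it tends to $\mp\gamma\ne0$. Define
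\[
\mathfrak b_\pm(u)=q_{\lambda_\pm}(u)-\frac{|J_\pm^b(u)|^2-|J_\pm^t(u)|^2}{\gamma_\pm}.
\]
By \eqref{eq:J1}, $\mathfrak b_\pm(\cdot,w_\pm)=0$ on $V_k$. Up to negligible errors, $\mathfrak b_\pm$ are fixed forms on $H$ whose restrictions to $V$ are
\begin{equation}\label{eq:blim}
2\gamma\Re\big(\bar\sigma(\alpha^b-\alpha^t)\big)\pm\gamma\big(|\alpha^b|^2-|\alpha^t|^2\big)+q(r).
\end{equation}
Let the superscript $*$ stand for $t$ if $\gamma>0$ and for $b$ if $\gamma<0$. When $\sigma=\mp\alpha^*$, the expression \eqref{eq:blim} equals
\begin{equation}\label{eq:square}
\pm|\gamma|\,|\alpha^b-\alpha^t|^2+q(r).
\end{equation}

Let $L=\sigma+\alpha^*$ and $L_k=L-\frac{L(w_+)}{\alpha^b(w_+)}\alpha^b$. Then $L_k(w_+)=0$, and $L_k-L$ is negligible because $w_+$ differs negligibly from $[1,1,-1]$. Given $u\in V_k\cap\ker L_k$, subtract a multiple of $w_+$ so that $\alpha^b(u)=0$. This does not change $\mathfrak b_+(u)$. Lemma~\ref{lem:pos} and \eqref{eq:square} now give
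\begin{equation}\label{eq:plus}
\mathfrak b_+\ge0\ \text{ on }V_k\cap\ker L_k,\quad\text{with equality only on }\bbC w_+ .
\end{equation}

Let $\phi^b$ be the lift along $w_-$ of $[x^b,x^t,x^*]$ with $(x^b,x^t)=(1,0)$, and let $\phi^t=w_--\phi^b$. For any $x^b,x^t$, the function $\phi=x^b\phi^b+x^t\phi^t$ has traces $x^bw_-^b$ and $x^tw_-^b$, and it tends to $[x^b,x^t,x^*]$. Hence
\begin{equation}\label{eq:minus}
\mathfrak b_-(\phi)=|x^b-x^t|^2\,\mathfrak b_-(\phi^b),\qquad \mathfrak b_-(\phi^b)\to-|\gamma|,\qquad L_k(\phi)\to2x^* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The form domain at $K+\ell\bbeta_1$ is $\{u\in V_k:u^t=e^{\im\ell}u^b\}$. On it, $\mathfrak b_\pm=q_{\lambda_\pm}$ by \eqref{eq:J2}.

Let $\ell\notin2\pi\bbZ$. The test function $\phi^b+e^{\im\ell}\phi^t$ gives $\lambda_1<\lambda_-$. Since $w_+$ is not in the form domain, \eqref{eq:plus} gives $\lambda_2>\lambda_+$. For $\ell=0$, \eqref{eq:plus} shows that at most two eigenvalues are less than or equal to $\lambda_+$. They must be $\lambda_-$ and $\lambda_+$.
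\end{proof}

\section{The proof of Theorem~\ref{thm:main}(ii)}\label{sec:proof}

\subsection{The interface cell}
Assume $\lambda_-<\lambda_+$ and fix a parity $\epsilon$ under $\cG$. Let $\cV$ be the form domain of $\cL(D_k)$ in this parity. A function $u\in\cV$ is described by its pieces $u_m=\bar\tau^mu(\cdot+m\be_1)|_\Sigma$ for $m\ge0$. Here $u_0\in V_k^0$ has parity $\epsilon$, $u_m\in V_k$ for $m\ge1$, and $u_m^t=u_{m+1}^b$. Up to a factor $2$, the form of $\cL(D_k)-\lambda$ is
\[
Q_\lambda(u)=\tfrac12q_\lambda(u_0)+\sum_{m\ge1}q_\lambda(u_m).
\]
The flux terms telescope by \eqref{eq:J2}, so
\begin{equation}\label{eq:sum}
Q_{\lambda_\pm}(u)=\mathfrak c_\pm(u_0)+\sum_{m\ge1}\mathfrak b_\pm(u_m),\qquad
\mathfrak c_\pm=\tfrac12q_{\lambda_\pm}+|J_\pm^t|^2/\gamma_\pm .
\end{equation}
Write $\alpha=\alpha^t$ and $\langle\alpha,\sigma\rangle=[\epsilon\alpha,\alpha,\sigma]$. In the even case $\sigma=0$. For either parity, the limits of $\mathfrak c_\pm$ on $V$ are
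\[
\mathfrak c_\pm^\infty=-2\gamma\Re(\bar\sigma\alpha)\mp\gamma|\alpha|^2+\tfrac12q(r).
\]
Define a functional $l$ and functions $\psi$, $\xi_\pm$ by the following table.
\[
\begin{array}{c|cc|cccc}
\text{case}&\text{sign of }\gamma&\text{parity}&l&\psi&\xi_-&\xi_+\\\hline
1&+&\text{even}&\alpha&&\langle1,0\rangle&\langle1,0\rangle\\
2&+&\text{odd}&\alpha+\sigma&\langle1,1\rangle&&\\
3&-&\text{even}&0&\langle1,0\rangle&&\\
4&-&\text{odd}&\sigma&\langle1,0\rangle&\langle1,1\rangle&\langle1,-1\rangle
\end{array}
\]
Substitution verifies three facts.
\begin{itemize}
\item[(a)] The finite-dimensional part of $\mathfrak c_+^\infty$ is positive definite on $\ker l$.
\item[(b)] In cases 2, 3 and 4, $\mathfrak c_-^\infty(\psi)=-|\gamma|$.
\item[(c)] In cases 1 and 4, $\mathfrak c_\mp^\infty(\xi_\mp)=\pm|\gamma|$, and the functionals $\mathfrak c_\mp^\infty(\cdot,\xi_\mp)$ are multiples of $l$. In case 4, $l(\psi)=0$.
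\end{itemize}
From now on, $\psi$ and $\xi_-$ denote their interface lifts along $w_-$, and $\xi_+$ denotes its interface lift along $w_+$.

\subsection{Uniqueness of the interface mode}
Define the closed subspaces
\begin{align*}
\cP&=\{p\in\cV:\ l(p_0)=0,\ L_k(p_m)=0\text{ for }m\ge1\},\\
\cN&=\{g\in\cV:\ g_0=x_1\psi,\ g_m=x_m\phi^b+x_{m+1}\phi^t\text{ for }m\ge1,\ (x_m)\in\ell^2\}.
\end{align*}
In case 1 we require $x_1=0$ and $g_0=0$. Apply Lemma~\ref{lem:pos} to $2\mathfrak c_+$, using (a) and including the parity relations among the constraints. Together with (b), \eqref{eq:plus}, \eqref{eq:minus} and \eqref{eq:sum}, this gives
\begin{equation}\label{eq:signs}
Q_{\lambda_+}(p)\ge c\,\omega_k\|p_0\|_H^2\quad(p\in\cP),\qquad
Q_{\lambda_-}(g)\le-\tfrac12|\gamma||x_1|^2\quad(g\in\cN).
\end{equation}

By \eqref{eq:minus}, the map $(x_m)\mapsto(L_k(g_m))_{m\ge1}$ converges in operator norm. Its limit is $(x_m)\mapsto(2x_{m+1})$ if $\gamma>0$, and $(x_m)\mapsto(2x_m)$ if $\gamma<0$. For large $k$ it is therefore an isomorphism onto $\ell^2$ in cases 1, 3 and 4. In case 2 it becomes an isomorphism when we append the component $l(g_0)$, which tends to $2x_1$.

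Thus $\cN+\cP=\cV$ in cases 2 and 3, and $\cN+\cP$ has codimension at most one in cases 1 and 4. By Lemma~\ref{lem:count}, there is no spectrum in $(\lambda_-,\lambda_+)$ in cases 2 and 3. In cases 1 and 4 there is at most one simple eigenvalue.

\subsection{Existence of the interface mode}
Consider cases 1 and 4. We cut off the band-edge modes slowly, as is done for bent waveguides in \cite{GJ}. Let $\chi(y)=\max(0,1-(y-h)/N)$. Let $\Xi_\pm\in\cV$ equal $\xi_\pm$ on $\Sigma$ and $\chi w_\pm$ for $y>h$.

Let $u\in\cV$. Move $\chi$ onto $u$ and use \eqref{eq:J1} and \eqref{eq:J2}. The contribution of $y>h$ to $Q_{\lambda_\pm}(u,\Xi_\pm)$ is then
\[
J_\pm^t(u_0)+\int_{y>h}\chi'\,(\bar w_\pm\partial_yu-u\,\partial_y\bar w_\pm).
\]
For $u=\Xi_\pm$, the real part of the integral is $\int|\chi'|^2|w_\pm|^2$. Since $J_\pm^t(\xi_\pm)=\gamma_\pm$, we obtain
\[
Q_{\lambda_\pm}(u,\Xi_\pm)=\mathfrak c_\pm(u_0,\xi_\pm)+O(N^{-1/2})\|u\|_{\cV},\qquad
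Q_{\lambda_\pm}(\Xi_\pm)=\mathfrak c_\pm(\xi_\pm)+O(N^{-1}).
\]
By (c), there are negligible numbers $s_k$ such that
\[
|\mathfrak c_-(p_0,\xi_-)|\le s_k\|p_0\|_H\quad(p\in\cP),\qquad
|\mathfrak c_+(g_0,\xi_+)|\le s_k|x_1|\quad(g\in\cN).
\]
In case (I), the first bound uses that weak limits of such $p_0$ lie in $V\cap\ker l$.

Let $\lambda$ lie in the lower half of the gap. By \eqref{eq:signs}, for $p\in\cP$ we have
\[
Q_\lambda(p)\ge\tfrac12c\,\omega_k\|p_0\|_H^2+c_k\|p\|_{\cV}^2,
\]
where $c_k>0$ is independent of $\lambda$ and $N$. Also $\|\Xi_-\|_{L^2}^2=O(N)$. Completing squares gives
\[
Q_\lambda(\Xi_-+p)\ge\mathfrak c_-(\xi_-)-\frac{Cs_k^2}{\omega_k}-C_k\big(N^{-1}+(\lambda-\lambda_-)N\big).
\]
As $k\to\infty$, the first term tends to $|\gamma|$ and the second to $0$. Fix a large $k$, then a large $N$, and then $\lambda=\lambda'$ close to $\lambda_-$. We get $Q_{\lambda'}>0$ on $\Xi_-+\cP$.

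In the upper half of the gap, $Q_\lambda(g)\le-\frac14|\gamma||x_1|^2-c_k\|g\|_{\cV}^2$ for $g\in\cN$. In the same way,
\[
Q_\lambda(\Xi_++g)\le\mathfrak c_+(\xi_+)+Cs_k^2+C_k\big(N^{-1}+(\lambda_+-\lambda)N\big).
\]
Since $\mathfrak c_+(\xi_+)\to-|\gamma|$, we get $Q_{\lambda''}<0$ on $\Xi_++\cN$ for some $\lambda''$ in the gap.

Lemma~\ref{lem:count} now gives exactly one eigenvalue. It occurs in case 1 if $\mu_1>\mu_2$, and in case 4 if $\mu_1<\mu_2$, which is the stated parity.

Finally, after a cutoff to $y>2h$, the eigenfunction solves the periodic equation with a source supported in a bounded range of $y$. By part (i), its eigenvalue lies in the resolvent set of the periodic operator at $k_\parallel^*$. The Combes--Thomas estimate \cite{CT} gives exponential decay as $y\to+\infty$, and $\cG$ gives it as $y\to-\infty$. \qed

\section{Nearly touching obstacles}\label{sec:counter}
We prove Theorem~\ref{thm:counter}. Let $\rho_A,\rho_B\ge0$ be even functions in $C_c^\infty(-\frac\pi6,\frac\pi6)$ that are small in $C^2$. Let $D_*$ have the $\frac{2\pi}3$-periodic radial function
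\[
\varrho(\theta)=\tfrac12-\rho_A(\theta)-\rho_B(\theta-\tfrac\pi3),\qquad-\tfrac\pi6\le\theta\le\tfrac\pi2 .
\]
Then $\eta D_*$ is a symmetric convex obstacle for $\eta<1$.

In the joint structure for $D'=\eta D_*^{\pi/6}$, every cell other than $\Sigma$ has one pocket $A$, with three walls of profile $\rho_A$, and one pocket $B$, with three walls of profile $\rho_B$. The cell $\Sigma$ has two congruent pockets $I$, each with one wall of profile $\rho_A$ and two of profile $\rho_B$. Let $\nu_j^X(\eta)$ be the eigenvalues of pocket $X$ with Neumann conditions on the windows.

At $\eta=1$ the windows close. By compactness in $H^1(T)$, as $\eta\to1$ the numbers $\nu_j^X(\eta)$ increase to the Dirichlet eigenvalues of the closed pocket. Let $E_X$ be the first of these. For small profiles the three closed pockets are nearly congruent, so all their second eigenvalues exceed all the $E_X$. If $E_A<E_B$ and $\eta$ is near $1$, bracketing gives
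\[
\nu_1^A(\eta)\le\lambda_1(\bp)\le E_A,\qquad\nu_1^B(\eta)\le\lambda_2(\bp)\le E_B\qquad\text{for all }\bp .
\]
Hence the gap contains $(a,b)=(E_A,\nu_1^B(\eta))$ and converges to $(E_A,E_B)$.

We use the full form domain of $\cL(D')$, without splitting by parity. Let $\cN$ be the closed span of the ground states of the closed $A$ pockets, extended by zero. Then $Q_a=0$ on $\cN$. Let $\cP_0$ consist of the functions that are orthogonal, on each $A$ pocket, to the eigenfunction for $\nu_1^A(\eta)$. The two ground states are positive and so are not orthogonal. Hence $\cN+\cP_0$ is the whole form domain.

\emph{Proof of (i).} Take $\rho_B=0$, and take $\rho_A\ne0$ nonincreasing on $[0,\frac\pi6]$. The obstacles are triangular, and $E_A<E_I<E_B$ by strict domain monotonicity. Let $\cP\subset\cP_0$ be defined by the analogous orthogonality conditions on the two $I$ pockets. For $\eta$ near $1$, $Q_b\ge0$ on $\cP$, and $\cN+\cP$ has codimension at most two.

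Let $X$ be the span of the ground states of the two closed $I$ pockets. Then $X\cap\cP=X\cap\cN=\{0\}$. The Rayleigh quotient is at least $\nu_1^I(\eta)>a$ on $X+\cP\subset\cP_0$, and at most $E_I<b$ on $X+\cN$. By Lemma~\ref{lem:count}, there are exactly two eigenvalues in $(a,b)$.

\emph{Proof of (ii).} Each of $E_A$ and $E_B$ decreases continuously and strictly when its profile is scaled up, and they agree for zero profiles. We can therefore choose small non-proportional profiles with $E_A=E_B=E$. We claim that $E_I>E$.

Cut each closed pocket along the three segments from its center to its cusps. In $A$ and $B$ these segments lie on axes of symmetry. Thus every piece has first eigenvalue $E$ with Neumann conditions on the cuts, and $E_I\ge E$. If equality held, the ground state of $I$ would be a multiple of that of $A$ on one piece, and of that of $B$ on another. By analyticity, the ground states of $A$ and $B$ would be proportional on the intersection of the two pockets. Both are positive inside and zero on the boundary, so $\rho_A=\rho_B$. This contradiction proves the claim.

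Now increase $\rho_A$ slightly, so that $E_A<E_B<E_I$. For $\eta$ near $1$ we have $Q_b\ge0$ on $\cP_0$. Lemma~\ref{lem:count} with $d=0$ shows that there is no spectrum in $(a,b)$. \qed

\appendix
\section{Counting eigenvalues in a gap}\label{sec:count}

\begin{lemma}\label{lem:count}
Let $\cL\ge0$ be self-adjoint with form domain $\cV$, let $Q_\lambda$ be the form of $\cL-\lambda$, and let $0\le a<b$. Let $\cN,\cP\subset\cV$ be closed subspaces with $Q_a\le0$ on $\cN$ and $Q_b\ge0$ on $\cP$. If $\cN+\cP$ has codimension at most $d$, then the spectrum in $(a,b)$ consists of at most $d$ eigenvalues, counted with multiplicity.

There are exactly $d$ if there exist $\lambda',\lambda''\in(a,b)$ and $d$-dimensional subspaces $X',X''$ such that $Q_{\lambda'}>0$ on $(X'\setminus\{0\})+\cP$ and $Q_{\lambda''}<0$ on $(X''\setminus\{0\})+\cN$.
\end{lemma}

\begin{proof}
For $\lambda\in(a,b)$, the form $Q_\lambda$ is coercive on $\cP$ and $-Q_\lambda$ is coercive on $\cN$, in the norm of $\cV$. For $p\in\cP$ and $g\in\cN$,
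\[
\Re Q_\lambda(p+g,p-g)=Q_\lambda(p)-Q_\lambda(g)\ge c\big(\|p\|_{\cV}^2+\|g\|_{\cV}^2\big).
\]
Hence $W=\cN+\cP$ is a closed direct sum, and $Q_\lambda$ is invertible on $W$. Each coset $\xi+W$ therefore has a unique element $\xi_\lambda$ that is $Q_\lambda$-orthogonal to $W$.

The Schur complement $S_\lambda(\xi)=Q_\lambda(\xi_\lambda)$ is a Hermitian form on $\cV/W$. Its kernel is isomorphic to $\ker(\cL-\lambda)$, and $\lambda$ is in the resolvent set when this kernel is trivial. By orthogonality, $\partial_\lambda S_\lambda(\xi)=-\|\xi_\lambda\|^2$. Thus the eigenvalues of $S_\lambda$ decrease strictly, and each vanishes at most once. This proves the first claim.

For a nonzero $\xi\in X'$, write $\xi=\xi_\lambda+g+p$ with $\lambda=\lambda'$. Then
\[
0<Q_\lambda(\xi-p)=S_\lambda(\xi)+Q_\lambda(g)\le S_\lambda(\xi).
\]
So $\dim\cV/W=d$ and $S_{\lambda'}$ is positive definite. In the same way, $S_{\lambda''}$ is negative definite. Hence all $d$ eigenvalues of $S_\lambda$ pass through zero.
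\end{proof}

\end{document}
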